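\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\bigskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- }
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\Gr{\mathbb G}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cW{\mathcal W}\def\cX{\mathcal X}
\def\bI{\mathbf I}\def\bJ{\mathbf J}\def\bF{\mathbf F}
\def\Sp{{\rm Sp}}\def\SO{{\rm SO}}\def\SL{{\rm SL}}\def\Spin{{\rm Spin}}
\DeclareMathOperator{\Det}{Det}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Ver}{Ver}
\newcommand{\gw}[1]{\langle #1\rangle}

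\begin{document}
\title{A product formula for the eigenvalue problems\\ in type B, C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular facets of the eigencone and of the multiplicative polytope of a
compact simple group correspond to the structure constants equal to one of the
classical and quantum Belkale--Kumar products. For non-cominuscule symplectic and
orthogonal Grassmannians we factor all these constants, in every degree. The factors
are a Gromov--Witten invariant of a maximal isotropic Grassmannian, the dimension of
a space of generalized theta functions, and an explicit power of two. This extends
a criterion of Ressayre, which detects the value one in degree zero and in type B or C.
\end{abstract}

\section{Introduction}

\para
Let $U$ be a simple, simply connected compact Lie group and let $s\ge3$.
The Horn problem for $U$ has an additive and a multiplicative form:
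\begin{center}
Given $s$ adjoint orbits (resp.\ conjugacy classes) of $U$, can one pick an element
in each of them so that the sum is $0$ (resp.\ the product is $1$)?
\end{center}
Orbits are indexed by the Weyl chamber, and classes by the fundamental alcove.
The tuples $(\mu^1,\dots,\mu^s)$ with a positive answer form the {\it eigencone} in
the first case and the {\it multiplicative polytope} in the second. A facet is
{\it regular} if it meets the interior of the product of chambers or alcoves.

Let $P$ be a maximal parabolic subgroup of $U_\CC$, with fundamental weight $\omega_P$.
Belkale and Kumar \cite{BK16} constructed a degeneration of the quantum product of
$U_\CC/P$. Write $\gw{u_1,\dots,u_s}^\circledast_d$ for its structure constants in
degree $d$. For $d=0$ they are those of the product $\odot_0$ of \cite{BK06}.

\begin{theo}[\cite{BK06,R10,BK16}; see also \cite{R13}]\label{th:facets}
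The regular facets of the multiplicative polytope are given by the inequalities
$\sum_k\omega_P(u_k^{-1}\mu^k)\le d$ such that $\gw{u_1,\dots,u_s}^\circledast_d=1$.
Those with $d=0$ give the regular facets of the eigencone.
\end{theo}

\para
Consider the Grassmannian of isotropic $r$-planes in a symplectic or orthogonal space
of dimension $n=2r+m$. A Schubert class $I$ is a word in the letters $+,0,-$.
Erasing the letters $0$ gives a class $I_2$ of the Grassmannian of maximal isotropic
subspaces of $\CC^{2r}$. Erasing the letters $-$ gives a class $I_0$ of the ordinary
Grassmannian $\Gr(r,r+m)$. Our starting point is a theorem of Ressayre.

\begin{theo}[\cite{R12}]\label{th:Ress}
Let $I,J,K$ be classes of a symplectic Grassmannian whose codimensions add up to its
dimension. Then $\gw{I,J,K}_0^\circledast=1$ if and only if $(I_2,J_2,K_2)$ and
$(I_0,J_0,K_0)$ both have intersection number one. The first of these numbers may be
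taken in the Lagrangian Grassmannian or in $\Gr(r,2r)$.
\end{theo}

A version in type B is also stated in \cite{R12}. These results concern neither type D
nor positive degrees, and they only recognize the value one. An example in \cite{R12}
shows that $\gw{I,J,K}_0^\circledast$ is in general not the product of the two
intersection numbers.

\para
We prove that {\bf there is a product formula, for all values, in all degrees, and in
type B, C and D}. Let $\bI=(I^1,\dots,I^s)$ be classes of a non-cominuscule isotropic
Grassmannian. Assume the two linear conditions \eqref{eq:levi} below, without which
$\gw{\bI}^\circledast_d$ is zero. Theorems~\ref{th:Sp} and~\ref{th:SO} state that
\begin{equation}\label{eq:main}
\gw{\bI}^\circledast_d\;=\;\gamma(\bI)\cdot\gw{\bI_2}_d\cdot N(\bI,d).
\end{equation}
Here $\gw{\bI_2}_d$ is a Gromov--Witten invariant of the Lagrangian Grassmannian or of
the spinor variety.

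In the symplectic case, $\gamma=1$ and $N$ is a {\bf Verlinde number of $\Sp_m$ at
level $r$}, whose weights are read off the words $I^k$. In the orthogonal case,
$\gamma$ is an explicit power of two. If $\gamma=1$, then $N$ is a Verlinde number of
$\Spin_m$ at level $2r$. If $\gamma>1$, then $N$ counts the conformal blocks fixed by
certain involutions. For $d=0$, $N$ is always a tensor product multiplicity.

\para
Formula \eqref{eq:main} gives {\bf the minimal inequalities of both eigenvalue problems
for all symplectic and spin groups} in terms of Verlinde numbers and cominuscule
invariants (Corollary~\ref{cor:facets}). The invariants $\gw{\bI_2}_d$ are an input of
this description, and we give no Horn recursion for them. They are computed by the
shifted Littlewood--Richardson rule if $d=0$ \cite{Pr,St}, and by the formulas of Kresch
and Tamvakis \cite{KT03,KT04} in general. The literal analogue of Theorem~\ref{th:Ress}
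is false in type D (Paragraph~\ref{par:exSO}).

\para
The model for \eqref{eq:main} is Witten's relation between the quantum cohomology of
ordinary Grassmannians and the Verlinde algebra \cite{Wi}. The idea of attaching a theta
function to each solution of an enumerative problem comes from Belkale
\cite{Be04,Be08}; see also \cite{DSW,MO}. The comparison of a ramification divisor with
a determinant attached to the Levi subgroup appears in \cite{BK06,BKR,BK16}.
Nonvanishing for $d=0$ in type B and C was characterized in \cite{BK10}, and symplectic
strange duality \cite{Abe} suggested the form of $N$. The product formula of \cite{Ri}
is of another kind: it comes from a fibration of flag varieties, and none is available here.

Our proof attaches to each solution a projector of rank one on a space of theta functions.
The sum of these projectors is a trace, which does not depend on the ambient bundle.
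We evaluate it at an orthogonal direct sum, using the transformation law for residues,
and find a scalar operator.

\para
Sections~\ref{sec:schub} to~\ref{sec:res} collect notation and tools.
Section~\ref{sec:count} proves the identity on projectors, and Section~\ref{sec:weights}
translates Schubert problems into that setting. Formula \eqref{eq:main} is deduced in
Sections~\ref{sec:Sp} and~\ref{sec:SO}. Section~\ref{sec:ineq} returns to the inequalities.

\section{Isotropic Grassmannians}\label{sec:schub}

\para{\bf Schubert classes.}
Let $n=2r+m$ and $\bar i=n+1-i$. Give $\CC^n$ a form which is symmetric ($\epsilon=1$) or
alternating ($\epsilon=-1$), with $(e_i,e_j)\ne0$ exactly when $j=\bar i$. Let $G$ be
$\SO_n$ or $\Sp_n$, let $B$ be its upper triangular subgroup, and let
$\Gr_\epsilon(r,n)$ be the variety of isotropic $r$-planes. We assume
$$r\ge1,\quad m\ge1,\qquad\hbox{and}\qquad r\ge2,\quad m\ne2\quad\hbox{if }\epsilon=1.$$
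This covers every non-cominuscule maximal parabolic subgroup in type B, C and D.

The Schubert cells $\Omega_I$ are the $B$-orbits of the spaces $\langle e_i:i\in I\rangle$,
where $I\subset[1;n]$ has $r$ elements and $I\cap\bar I=\emptyset$. Let $\tilde I$ be the
complement of $I\cup\bar I$. The {\it word} of $I$ has $+$ on $I$, $-$ on $\bar I$ and $0$
on $\tilde I$. Let $\Delta(I)$ be the set of $(i,j)\in I^2$ with $i\le j$ if $\epsilon=-1$,
and with $i<j$ if $\epsilon=1$. The codimension of $\Omega_I$ is $a(I)+b(I)$, where
$$a(I)=\#\{(i,j)\in I\times\tilde I:i<j\},\qquad b(I)=\#\{(i,j)\in\Delta(I):i<\bar j\}.$$
These are the codimensions of $I_0$ and $I_2$. Put $\delta(I)=\#\{i\in I:i\le n/2\}$.

\para{\bf Gromov--Witten invariants.}
Fix distinct points $p_1,\dots,p_s,\infty$ of $\PP^1$. Let $\bF=(F^1,\dots,F^s)$ be
complete isotropic flags. A {\it solution} of $(\bI,d)$ is an isotropic subbundle of
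$\cO_{\PP^1}^n$, of rank $r$ and degree $-d$, whose fibre at each $p_k$ lies in
$\Omega_{I^k}(F^k)$. Thus $d$ is the Pl\"ucker degree. For $m=1$ it is twice the usual
degree, and we always take it even. Set
$$\chi_1=m(r+d)-\sum_ka(I^k),\qquad \chi_2=(r-\epsilon)\Big(\frac r2+d\Big)-\sum_kb(I^k).$$
For general $\bF\in(G/B)^s$, Kleiman's theorem shows that the variety of solutions is empty
or smooth of dimension $\chi_1+\chi_2$. If $\chi_1+\chi_2=0$, its cardinality is the
invariant $\gw{\bI}_d$. The exponent of the deformation parameter in \cite{BK16} is
$\chi_1+2\chi_2$. Hence $\gw{\bI}_d^\circledast=\gw{\bI}_d$ if
\begin{equation}\label{eq:levi}
\chi_1=\chi_2=0,
\end{equation}
and $\gw{\bI}_d^\circledast=0$ otherwise.

\para{\bf Maximal isotropic subspaces.}\label{par:swap}
Let $\bJ$ index cells of $\Gr_\epsilon(r,2r)$, with $\chi_2=0$. For $\epsilon=-1$ we define
$\gw{\bJ}_d$ as above.

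For $\epsilon=1$ there are two components, each a copy of the spinor variety. The class
$\tau_J$ of $\Omega_J$ is indexed by the strict partition with parts $r-j$, for $j\in J$
and $j<r$. Let $\tau$ be the class of the partition $(r-1)$. By
\cite[Theorem~1 and Section~6]{KT04}, $\tau^2=q$, and quantum multiplication by $\tau$ adds
a part $r-1$ to any strict partition which lacks it. For $d\in\ZZ$ we define
$$\gw{\bJ}_d=\hbox{the coefficient of $q^0[{\rm pt}]$ in }\tau^{-d}\tau_{J^1}\cdots\tau_{J^s}.$$
For even $d$ this counts the solutions, provided that the flags are general and that their
families are chosen so that the $s$ cells lie in one component.

The {\it central swap} at $k$ exchanges $r$ and $r+1$ in $J^k$. The {\it outer swap} at $k$
exchanges $1$ and $2r$; it replaces $d$ by $d-1$ if $1\in J^k$, and by $d+1$ otherwise.
A swap moves the cell to the other component and does not change $\gw{\bJ}_d$.

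\para{\bf Blocks.}
Let $\epsilon=1$. A {\it central block} of $I$ is a central factor $-\,0^j\,+$ of its word,
with $j\ge1$. If the word begins with $0^j\,+$, where $j\ge1$, then it ends with $-\,0^j$,
and these $2j+2$ positions form the {\it outer block}. We read it cyclically, as
$-\,0^{2j}\,+$. The two blocks are disjoint because $r\ge2$.

Let $\Xi$ be the set of pairs $(\alpha,\beta)$ of subsets of $[1;s]$ such that
\begin{itemize}
\item $I^k$ has a central block for $k\in\alpha$, and an outer block for $k\in\beta$;
\item $\#\beta$ is even, and $\alpha$ is either $\beta$ or its complement.
\end{itemize}
It is a group under symmetric difference, and we set $\gamma(\bI)=\#\Xi$. A block is
{\it active} if some element of $\Xi$ uses it. For $\epsilon=-1$ there are no blocks and
$\gamma(\bI)=1$.

\para{\bf Verlinde numbers.}
Let $l=\lfloor m/2\rfloor$, and let $j_1<\dots<j_l$ be the first $l$ elements of $\tilde I$.
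Define $\lambda(I)=(\lambda_1,\dots,\lambda_l)$ by
$$\lambda_t=\#\{i\in I:j_t<i<\overline{j_t}\},$$
except that $\lambda_l$ is multiplied by $(-1)^{\delta(I)}$ when $\epsilon=1$ and $m$ is even.
This is a dominant weight of $H=\Sp_m$ or $\Spin_m$. Let $V_\lambda$ denote the irreducible
module of highest weight $\lambda$.

Consider the stack of $H$-bundles on $\PP^1$ with Borel reductions at the $p_k$. Let $\cL$
be the inverse of the determinant of the cohomology of the associated bundle of rank $m$.
We set
\begin{equation}\label{eq:ver}
\Ver_r(\lambda^1,\dots,\lambda^s)=h^0\big(\cL^{r}\otimes\cL_{\lambda^1}\otimes\dots\otimes\cL_{\lambda^s}\big),
\end{equation}
where $\cL_{\lambda^k}$ is the Borel--Weil bundle at $p_k$. By \cite{LS}, these sections form
a space of conformal blocks, so \eqref{eq:ver} is given by the Verlinde formula. The level is
$r$ for $\Sp_m$ and $2r$ for $\Spin_m$. For $m=4$ this means level $2r$ on each factor, and
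for $m=3$ it means level $4r$ for $\SL_2$. For $m=1$ we put $\Ver_r=1$.

\section{Bundles on an orbifold line}\label{sec:orb}

\para
Let $\cC$ be $\PP^1$ with orbifold points of order $e$ at the $p_k$. Vector bundles on $\cC$
are parabolic bundles \cite{Bo}. Concretely, one takes a bundle on
$\PP^1\setminus\{p_1,\dots,p_s\}$ and, on its Laurent sections at each $p_k$, a valuation
$$\nu_k\Big(\sum a_if_i\Big)=\min_i({\rm ord}\,a_i+\theta_i^k),\qquad\theta^k_i\in\tfrac1e\ZZ,$$
for some {\it adapted} basis $(f_i)$. Regular sections are those with $\nu_k\ge0$, and
morphisms do not decrease the $\nu_k$. The {\it weights} are the $\theta_i^k$ modulo $\ZZ$.
If $E$ is such a bundle and $E_0$ is the bundle on $\PP^1$ generated by adapted bases, then
\begin{equation}\label{eq:RR}
\deg E=\deg E_0+\sum_{k,i}\theta_i^k,\qquad\chi(E)=\chi(E_0)+\sum_{k,i}\lfloor\theta_i^k\rfloor.
\end{equation}
Rank, degree and weights classify the connected components of the stack of bundles.

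An {\it $\epsilon$-bundle} is a bundle with a nondegenerate $\epsilon$-symmetric form with
values in $\cO$. These bundles form a smooth stack. Put $S(M)=S^2M^*$ if $\epsilon=-1$, and
$S(M)=\bigwedge^2M^*$ if $\epsilon=1$. For an isotropic subbundle $M$ of an $\epsilon$-bundle
$V$, let $Q_M=M^\perp/M$ and let $T$ be the image of $\ad V$ in $M^*\otimes V/M$. There is an
exact sequence
\begin{equation}\label{eq:T}
0\to M^*\otimes Q_M\to T\to S(M)\to0.
\end{equation}

\para{\bf Determinants.}
For a complex $K=[K^0\xrightarrow{\partial}K^1]$ of vector bundles, put
$\Det K=\det K^1\otimes(\det K^0)^{-1}$. If the two ranks agree, this line has the section
$\Theta(K)=\det\partial$. The functor $\Det$ extends to perfect complexes and
quasi-isomorphisms, and is multiplicative in exact sequences \cite{KM}. In Euler
characteristic zero these identifications respect $\Theta$.

Let $R$ be a discrete valuation ring with uniformizer $\varpi$, and let $K\to K'$ be a morphism
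of perfect complexes whose cone $C$ has torsion cohomology. In the common generic fibre,
multiplicativity gives
\begin{equation}\label{eq:length}
\Det K'=\varpi^{\,\sum_i(-1)^i{\rm length}\,H^i(C)}\,\Det K.
\end{equation}

For a family $E$ of bundles on $\cC$ and $\ell\gg0$, the cohomology of $E$ is computed by the
polar part map
$$K(E)=\big[H^0(E(\ell\infty))\to H^0(E(\ell\infty)/E)\big].$$
This is a complex of vector bundles on the base, functorial in $E$. We write $\Det E$ and
$\Theta(E)$ for $\Det K(E)$ and $\Theta(K(E))$.

\begin{lemma}\label{lem:seesaw}
Let $\cM$ and $\cN$ be connected stacks parametrizing bundles $M$ and $Q$ on $\cC$. There are
line bundles $\cA$ on $\cM$ and $\cB$ on $\cN$ such that
$\Det(M^*\otimes Q)\simeq\cA\boxtimes\cB$.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be the direct images of $M^*$ and $Q$ on $\PP^1$. The direct image of
$M^*\otimes Q$ contains $E\otimes E'$. The quotient is supported at the $p_k$ and is filtered by
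external tensor products. The resolution of the diagonal of $\PP^1$ gives a triangle
$$R\Gamma(E(-1))\boxtimes R\Gamma(E'(-1))\to R\Gamma(E)\boxtimes R\Gamma(E')\to R\Gamma(E\otimes E').$$
Finally, the determinant of an external product is an external product of line bundles.
\end{proof}

\section{A residue formula}\label{sec:res}

Let $Y$ be a complex manifold of pure dimension $D\ge1$. Let $x=(x_1,\dots,x_D)$ be a proper
holomorphic map from $Y$ to a ball of $\CC^D$ centred at $0$, and write
$dx=dx_1\wedge\dots\wedge dx_D$. The direct image of a holomorphic $D$-form $\omega$ is a
$\bar\partial$-closed current. It is therefore $f\,dx$ with $f$ holomorphic, and we call $f$ the
{\it trace} of $\omega$. At a regular value, $f$ is the sum of $\omega/dx$ over the fibre.

We need the following form of the transformation law \cite[Chapter~5]{GH}. The fibre of $x$ over
$0$ may have any dimension.

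\begin{lemma}\label{lem:res}
Let $\cF$ be a holomorphic bundle of rank $D$ on $Y$, and let $\sigma$ be a section with
nondegenerate zeros. Let $p:\cF\to\cO^D$ satisfy $p(\sigma)=x$. For
$\eta\in H^0(\Omega_Y^D\otimes\det\cF)$, the trace $f$ of $\omega=\det p\cdot\eta$ satisfies
$$f(0)=\sum_{\sigma(z)=0}\frac{\eta(z)}{\det d_z\sigma}.$$
\end{lemma}

\begin{proof}
For a smooth section $\xi$ of $\cF^*$ on an open set, with $\xi(\sigma)=1$, consider the
$(D,D-1)$-form $\Phi(\xi)=\langle\eta,\xi\wedge(\bar\partial\xi)^{D-1}\rangle$. The form
$\bar\partial\xi$ takes values in the annihilator of $\sigma$, which has rank $D-1$. Hence
$\Phi(\xi)$ is closed. The same argument on $Y\times[0,1]$, applied to the segment joining two
such sections, shows that its cohomology class does not depend on $\xi$.

Let $\Sigma$ be the preimage of a general sphere centred at $0$. First take
$\xi=\langle\cdot,\sigma\rangle/|\sigma|^2$, for a Hermitian metric which is flat near the zeros.
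The formulas of Stokes and Bochner--Martinelli give
$\int_\Sigma\Phi=C\sum_z\eta(z)/\det d_z\sigma$, with a universal constant $C\ne0$.

Next take $\xi=p^*(\bar x/|x|^2)$. Then $\Phi=\omega\wedge x^*\kappa$, where $dx\wedge\kappa$ is $C$
times the Bochner--Martinelli kernel. Cut $\kappa$ off near $0$ and apply Stokes' formula on $Y$
and on the ball. This shows that $\int_\Sigma\Phi$ is the integral of $f\,dx\wedge\kappa$ over the
sphere, which is $Cf(0)$.
\end{proof}

\section{Counting isotropic subbundles}\label{sec:count}

\para
Let $\cM$ be a connected component of the stack of bundles of rank $r$ on $\cC$. Let $\cN$ be a
connected component of the stack of $\epsilon$-bundles of rank $m$. For $M\in\cM$ and $Q\in\cN$,
the $\epsilon$-bundles $M\oplus M^*$ and $M\oplus M^*\oplus Q$ lie in components which we call
$\cW$ and $\cX$. An isotropic subbundle $M$ of $V\in\cX$ is {\it admissible} if $M\in\cM$ and
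$Q_M\in\cN$. A {\it chart} is a smooth morphism from a smooth irreducible quasi-projective
variety to $\cX$. We assume:
\begin{itemize}
\item[(H1)] $\chi(M^*\otimes Q)=\chi(S(M))=0$ for $M\in\cM$ and $Q\in\cN$;
\item[(H2)] $\cX$ has a projective chart;
\item[(H3)] in a general $W\in\cW$, every isotropic subsheaf which belongs to $\cM$ is a subbundle.
\end{itemize}
By Lemma~\ref{lem:seesaw}, $\Theta(M,Q):=\Theta(M^*\otimes Q)$ is a section of $\cA\boxtimes\cB$.
Let $c$ be the number of admissible subbundles of a general $V\in\cX$. Let $c'$ be the number of
isotropic subbundles of a general $W\in\cW$ which belong to $\cM$. Paragraph~\ref{par:Y} shows that
these numbers are finite and that the denominators below are nonzero.

\begin{theo}\label{th:proj}
Let $M_1,\dots,M_c$ be the admissible subbundles of a general $V\in\cX$, and put $Q_i=Q_{M_i}$.
For all $t\in H^0(\cN,\cB)$ and all $Q\in\cN$,
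\begin{equation}\label{eq:proj}
\sum_{i=1}^c\frac{\Theta(M_i,Q)\,t(Q_i)}{\Theta(M_i,Q_i)}=c'\,t(Q).
\end{equation}
Consequently $c=c'\cdot h^0(\cN,\cB)$.
\end{theo}

The $i$th term of \eqref{eq:proj} defines a projector of rank one on $H^0(\cN,\cB)$. So the last
assertion follows by taking traces. The rest of this section proves \eqref{eq:proj}.

\para{\bf The incidence variety.}\label{par:Y}
Let $X$ be a chart of dimension $D$, carrying the family $V$. Let $Y^\circ$ be the scheme of pairs
$(x,M)$ with $M$ admissible in $V_x$, and let $\pi$ be the projection to $X$. Deformations of $M$
in $V_x$ are governed by $H^0(T)$ and obstructed in $H^1(T)$. The maps
$T_xX\to H^1(\ad V_x)\to H^1(T)$ are onto, and $\chi(T)=0$. Hence $Y^\circ$ is smooth of pure
dimension $D$, and $[T_{Y^\circ}\to\pi^*T_X]$ is quasi-isomorphic to $K(T)$. This identifies
$\Det T$ with the relative canonical bundle $\omega_\pi$, and
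\begin{equation}\label{eq:jac}
\det d\pi=\Theta(M,Q_M)\,\Theta(S(M)).
\end{equation}
By generic smoothness, $c$ is finite and $\Theta(M_i,Q_i)\ne0$. The same argument with $m=0$ shows
that $c'$ is finite, and that $S(M)$ has no cohomology for the subbundles counted by $c'$.

We shall use an explicit quasi-isomorphism when $X$ is affine. On $(\cC\setminus\infty)\times X$,
choose a connection $\nabla$ on $V$ in the directions of $X$ which preserves the form. It exists
because this stack has no higher coherent cohomology. Its polar part at $\infty$ is a map
$\kappa:T_X\to K^1(\ad V)$ representing the Kodaira--Spencer map. For a tangent vector $\xi$ of
$Y^\circ$, let $u^0(\xi)$ be the map $M\to V/M$ induced by $\nabla_\xi$. It is a section of
$T(\ell\infty)$. Let $u^1$ be the image of $\kappa$ in $K^1(T)$. The quasi-isomorphism is
$$u=(u^0,u^1):[T_{Y^\circ}\to\pi^*T_X]\longrightarrow K(T).$$
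Another choice of $\nabla$ changes $u$ by a homotopy.

The scheme $Y^\circ$ is locally closed in a Quot scheme which is projective over $X$ \cite{OS}.
Let $Y$ be a desingularization of its closure which leaves $Y^\circ$ unchanged. Then $\pi:Y\to X$
is proper, and $M$ extends to a vector bundle on $\cC\times Y$. For each $y\in Y$, the bundle $M_y$
belongs to $\cM$ and is an isotropic subsheaf of $V_{\pi(y)}$.

\para{\bf A regular form.}\label{par:trace}
Fix $t$ and $Q$, and trivialize the line $\cB_Q$. On $Y^\circ$, Lemma~\ref{lem:seesaw} and
\eqref{eq:T} give a morphism
$$g:\ \Det(M^*\otimes Q)\xrightarrow{\ t(Q_M)\ }\Det(M^*\otimes Q_M)
\xrightarrow{\ \Theta(S(M))\ }\Det T\simeq\omega_\pi.$$

\begin{lemma}\label{lem:ext}
The morphism $g$ extends to $Y$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. Since $Y$ is normal, it is enough to work over the local ring
$R$ of a prime divisor. The stack $\cC_R$ is regular of dimension two. On it, $M$ is a subbundle
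of $V$ outside a finite subset $Z$ of the special fibre. Vector bundles and their morphisms extend
uniquely across $Z$. Let $\bar Q$ and $\bar T$ be the extensions of $Q_M$ and $T$.

The form on $\bar Q$ is nondegenerate in codimension one, hence everywhere. So $\bar Q$ is an
$R$-point of $\cN$, and $t(\bar Q)$ maps $\Det(M^*\otimes Q)$ into $\Det(M^*\otimes\bar Q)$.

The sequence $0\to M^*\otimes\bar Q\to\bar T\to S(M)$ is exact, and its last map has cokernel
supported on $Z$. By \eqref{eq:length},
$$\Det(M^*\otimes\bar Q)\otimes\Det S(M)\subset\Det\bar T.$$

The formulas defining $u$ make sense outside $Z$. So $u$ extends to a morphism
$[T_Y\to\pi^*T_X]\otimes R\to K(\bar T)$, whose cone $C$ has torsion cohomology. The module
$H^{-1}(C)$ lies in a free module, so it vanishes. The map $\pi^*T_X\otimes R\to H^1(\ad V)$ is onto
because $X$ is a chart. The map $H^1(\ad V)\to H^1(\bar T)$ is onto because $\ad V\to\bar T$ is onto
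outside $Z$. Hence $H^1(C)=0$, and \eqref{eq:length} gives $\Det\bar T\subset\omega_\pi\otimes R$.
\end{proof}

Thus $\omega=g(\Theta(M,Q))$ is a regular section of $\omega_\pi$, and its trace $f$ is holomorphic
on $X$. Remove from $X$ the critical values of $\pi$ and the image of $Y\setminus Y^\circ$. The
remaining dense open set does not depend on $t$ or $Q$. On it, \eqref{eq:jac} shows that $f$ is the
left side of \eqref{eq:proj}.

On a projective chart, $f$ is constant. Since $\cX$ is irreducible and charts are open maps, $f$ is
the same constant on every chart. We now compute it at one point.

\para{\bf Evaluation at a direct sum.}
Let $W\in\cW$ be general. Take an affine chart with a point $o$ such that $V_o=W\oplus Q$, and with
\'etale coordinates $x_1,\dots,x_D$ vanishing only at $o$. We may assume $D\ge1$. Let
$\phi_0:V_o\to Q$ be the projection.

Lift $\phi_0$ to a section $\tilde\phi$ of $K^0(V^*\otimes Q)$ over $X$. As $\phi_0$ has no pole,
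the derivatives $\nabla_j\tilde\phi$ at $o$ lie in $K^0(V_o^*\otimes Q)$. By subtracting $x_j$ times
lifts of these derivatives, we arrange that $\nabla\tilde\phi=0$ at $o$. The polar part of
$\tilde\phi$ vanishes at $o$, so it can be written $\sum_jx_j\psi_j$. Taking polar parts in the
equation $\nabla_j\tilde\phi=0$ at $o$ gives
\begin{equation}\label{eq:psi}
\psi_j(o)=\phi_0\circ\kappa(\partial/\partial x_j).
\end{equation}

Let $[K^0\xrightarrow{\partial}K^1]$ be the complex $K(M^*\otimes Q)$ on $Y$. Restricting
$\tilde\phi$ and the $\psi_j$ to $M$ gives a section $\phi$ of $K^0$ and a map $\Psi:\cO^D\to K^1$,
with
$$\partial\phi=\Psi(x).$$
The section $\sigma=(\phi,x)$ of $K^0\oplus\cO^D$ vanishes at $y$ exactly when $\pi(y)=o$ and
$M_y\subset W$. By (H3) there are exactly $c'$ such points, and they lie in $Y^\circ$.

Let $z$ be one of them. At $z$ we have $Q_M=Q$ and $T=(M^*\otimes Q)\oplus S(M)$. Composition with
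$\phi_0$ is the first projection, and $S(M)$ has no cohomology. So
$$v=\phi_0\circ u:[T_zY\to\CC^D]\longrightarrow[K^0_z\to K^1_z]$$
is a quasi-isomorphism, and the definition of $g$ gives
\begin{equation}\label{eq:gz}
g_z=t(Q)\,\Det(v)^{-1}.
\end{equation}
Since $\nabla\tilde\phi$ vanishes at $o$, the Leibniz rule gives $d_z\phi=\phi_0\circ u^0$. By
\eqref{eq:psi}, $\Psi_z=\phi_0\circ u^1$. Thus $v=(d_z\phi,\Psi_z)$, and its cone is the exact sequence
\begin{equation}\label{eq:cone}
0\to T_zY\xrightarrow{\ d_z\sigma\ }K^0_z\oplus\CC^D\xrightarrow{\ (\partial,-\Psi)\ }K^1_z\to0.
\end{equation}

Discard the components of $Y$ on which $(\partial,-\Psi)$ is nowhere onto. They contain no zero of
$\sigma$, and $\omega=g(\det\partial)$ vanishes on them. On the other components, the kernel of
$(\partial,-\Psi)$ defines a rational section of a Grassmann bundle, regular at the zeros of
$\sigma$. Resolve its indeterminacy and pull everything back; this does not change $f$. The kernel
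is now a subbundle $\cF\subset K^0\oplus\cO^D$ of rank $D$, and $\sigma$ is a section of $\cF$. Its
zeros are nondegenerate by \eqref{eq:cone}.

Let $p:\cF\to\cO^D$ be the second projection, so that $p(\sigma)=x$. The first projection and $\Psi$
define a morphism
$$w:[\cF\xrightarrow{p}\cO^D]\longrightarrow[K^0\to K^1].$$
Its cone has only torsion cohomology, in degree one. By \eqref{eq:length}, $\Det(w)$ is a regular map
$(\det\cF)^{-1}\to\Det(M^*\otimes Q)$, and it sends $\det p$ to $\Theta(M,Q)$. Hence
$\eta=g\circ\Det(w)$ is a regular section of $\Omega_Y^D\otimes\det\cF$, and $\omega=\det p\cdot\eta$.

At a zero $z$ we have $v=w\circ(d_z\sigma,{\rm id})$. So \eqref{eq:gz} gives
$\eta(z)=t(Q)\det d_z\sigma$. Lemma~\ref{lem:res} yields $f(o)=c'\,t(Q)$, which proves
Theorem~\ref{th:proj}.\hfill$\square$

\section{A choice of weights}\label{sec:weights}

We fix $\bI$ and $d\ge0$ satisfying \eqref{eq:levi}.

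\para
For each $k$, choose rational numbers $\frac12>\theta_1>\dots>\theta_n>-\frac12$ with
$\theta_{\bar i}=-\theta_i$; we often omit the index $k$. If $\epsilon=1$, we modify them in order to
obtain (H3), always keeping $\theta_{\bar i}=-\theta_i$:
\begin{itemize}
\item[(a)] if $1\in I^k$, replace $\theta_1$ by $1-\theta_1$;
\item[(b)] if $n$ is even and $n/2+1\in I^k$, replace $\theta_{n/2}$ by $-\theta_{n/2}$;
\item[(c)] on an active central block, put $\theta_i=0$;
\item[(d)] on an active outer block, put $\theta_i=\frac12$ for $i\le n/2$.
\end{itemize}
Let $i<j$, with $j\ne\bar i$ if $\epsilon=1$. Then
\begin{equation}\label{eq:alcove}
0\le\theta_i-\theta_j\le1,
\end{equation}
and both inequalities are strict unless $i$ and $j$ lie in the same active block. Also, two distinct
positions have congruent weights only if they lie in the same active block.

Let $e$ be a common denominator. For flags $F^k=g_kB$, give the trivial bundle the valuations with
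adapted bases $(g_ke_i)$ and values $\theta_i^k$. By \eqref{eq:alcove}, the Iwahori subgroup defined
by $F^k$ preserves $\nu_k$. So we obtain an $\epsilon$-bundle $V(\bF,\theta)$ on $\cC$ which depends
only on $\bF$.

The direct image of its adjoint bundle contains the sheaf of ${\rm Lie}(G)$-valued functions which
preserve $F^k$ at each $p_k$. The tangent space of $(G/B)^s$ maps onto the $H^1$ of this subsheaf,
because $H^1(\cO_{\PP^1})=0$. Therefore $\bF\mapsto V(\bF,\theta)$ is a smooth morphism.

Subbundles of $V(\bF,\theta)$ correspond to subbundles of $\cO_{\PP^1}^n$, since both are determined
by their generic fibres. The pairs formed by $\bF$ and a solution of $(\bI,d)$ make up a nonempty
irreducible variety. Indeed, the space of maps of degree $d$ to $\Gr_\epsilon(r,n)$ is irreducible
\cite{Th}, and the fibres over it are products of orbits of parabolic subgroups. We let $\cM$ and
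$\cN$ be the components containing the resulting bundles $M$ and $Q_M$. As $V(\bF,\theta)$ degenerates
to $M\oplus M^*\oplus Q_M$, the variety $(G/B)^s$ is a chart of $\cX$. This is (H2).

\begin{lemma}\label{lem:c}
Condition {\rm(H1)} holds, and $c=\gw{\bI}_d$.
\end{lemma}

\begin{proof}
Let $M$ come from a solution of some $(\bI',d')$. Near $p_k$ there is a $G$-valued function $h$ with
$h(p_k)B=F^k$ and $M=\langle he_i:i\in I'^k\rangle$. The basis $(he_i)$ is adapted. So $M$ has weights
$\theta_i^k$ for $i\in I'^k$, and \eqref{eq:RR} gives
\begin{align*}
\chi(M^*\otimes Q_M)&=m(r+d')+\sum_k\sum_{(i,j)\in I'^k\times\tilde I'^k}\lfloor\theta_j-\theta_i\rfloor,\\
\chi(S(M))&=(r-\epsilon)\Big(\frac r2+d'\Big)+\sum_k\sum_{(i,j)\in\Delta(I'^k)}\lfloor\theta_{\bar j}-\theta_i\rfloor.
\end{align*}
By \eqref{eq:alcove}, $\lfloor\theta_j-\theta_i\rfloor$ is $-1$ for $i<j$ and $0$ for $i>j$, with one
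exception: it is larger by one when $i$ precedes $j$ in an active block. The element of $I^k$ in a block
comes last. So for $(\bI',d')=(\bI,d)$ the two numbers are $\chi_1$ and $\chi_2$, which proves (H1).

Now let $M\in\cM$ be any isotropic subbundle. Then $\chi(T)=0$, since this number depends only on ranks,
degrees and weights. The weights force $I'^k$ to agree with $I^k$ outside the active blocks, and to have
one element in each of them. The degree then determines $d'$.

If $\bI'\ne\bI$, one of these elements $i$ is not last in its block. A block has at least three positions,
so $i$ precedes some $j\ne\bar i$ in it, and $j\in\tilde I'^k$. Hence the expected dimension of
$(\bI',d')$ is less than $\chi(T)=0$. This is impossible for general $\bF$.
\end{proof}

\para
We turn to the bundles of rank $2r$.

\begin{lemma}\label{lem:cprime}
Condition {\rm(H3)} holds, and $c'=\gamma(\bI)\gw{\bI_2}_d$.
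\end{lemma}

\begin{proof}
Put $(\bJ,d_0)=(\bI_2,d)$, and let $\theta'$ be obtained from $\theta$ by erasing the positions of the
letters $0$. If $\epsilon=1$ and $d$ is odd, apply the outer swap at $k=1$ and replace $\theta'_1$ by
$1-\theta'_1$ there. This makes $d_0$ even, and changes neither $\gw{\bJ}_{d_0}$ nor the degree and weights
of a solution. In all cases $\theta'$ satisfies \eqref{eq:alcove} strictly.

The bundle $M\oplus M^*$ is obtained from $M_0\oplus M_0^*$, where $\deg M_0=-d_0$, by using $\theta'$ and
flags for which $M_0$ has position $\bJ$. The $\epsilon$-bundle $M_0\oplus M_0^*$ deforms to the trivial
one. So a general $W\in\cW$ is $V(\bF,\theta')$, for general flags such that the cells
$\Omega_{J^k}(F^k)$ lie in one component.

Let $M\in\cM$ be an isotropic subsheaf of $W$, and let $L$ be its saturation. Then $L$ is a solution of some
$(\bJ',d')$, and there are finitely many possibilities because $\deg L\ge\deg M$. By the computation in
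Lemma~\ref{lem:c}, the expected dimension of this problem is $\chi(S(L))$. Hence
$\chi(S(L))\ge0=\chi(S(M))$.

At $p_k$, list the values of the valuations of $M$ and $L$ in increasing order, as $(y_j)_{j\in\ZZ}$ and
$(y'_j)_{j\in\ZZ}$. Thus $y_{j+r}=y_j+1$. Choose the indices so that the lattices $\{\nu_M\ge y_j\}$ and
$\{\nu_L\ge y'_j\}$ have the same volume. Since $\nu_M\le\nu_L$, we have $y_j\le y'_j$. Let $\rho$ be the
length of $L/M$ away from the $p_k$. By \eqref{eq:RR},
\begin{align}
\deg L-\deg M&=\rho+\sum_k\sum_{j=1}^r(y'_j-y_j),\label{eq:deg}\\
\chi(S(M))-\chi(S(L))&=(r-\epsilon)\rho+\sum_k\sum_{(i,j)\in\Delta([1;r])}
\big(\lceil y'_i+y'_j\rceil-\lceil y_i+y_j\rceil\big).\notag
\end{align}
All terms on the right of the second equation are nonnegative, so they all vanish. Therefore $\rho=0$, and
the regular vectors $y=(y_1,\dots,y_r)$ and $y'$ lie in the same alcove. This alcove has type $C_r$ if
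$\epsilon=-1$, and type $D_r$ if $\epsilon=1$.

The multisets $\{\pm y_j\}$ and $\{\pm y'_j\}$ agree modulo $\ZZ$, since both are the weights of $W$. So $y$
and $y'$ are conjugate under signed permutations and integral translations, that is, under the affine Weyl
group of type $C_r$. If $\epsilon=-1$, then $y=y'$. Hence $L=M$ and $(\bJ',d')=(\bJ,d_0)$, which proves the
lemma in this case.

Let $\epsilon=1$. An alcove of type $D_r$ is the union of four alcoves of type $C_r$. They are related by two
reflections. One reflects the coordinate closest to $\ZZ$ about its nearest integer. The other does the same
with $\frac12+\ZZ$. These coordinates correspond to the positions $\{r,r+1\}$ and $\{1,2r\}$. It follows that
$\bJ'$ is obtained from $\bJ$ by central swaps on some set $\alpha$ and outer swaps on some set $\beta$. By
\eqref{eq:deg}, these swaps also turn $d_0$ into $d'$.

Since $y'_j\ge y_j$ for all $j$, a swap can occur only if the coordinate concerned is at most its centre of
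reflection. By (a) and (b), this happens exactly when $I^k$ has the corresponding block. Moreover $d'$ is even,
and the cells $\Omega_{J'^k}(F^k)$ lie in one component. So $\#\beta$ is even, and the number of swaps at $k$
has the same parity for all $k$. This says that $(\alpha,\beta)\in\Xi$.

The blocks involved are therefore active. By (c) and (d), the corresponding reflections fix $y$, so $L=M$.
Conversely, each $(\alpha,\beta)\in\Xi$ gives a different problem. It has $\gw{\bI_2}_d$ solutions by
Paragraph~\ref{par:swap}, and they belong to $\cM$ by (c) and (d).
\end{proof}

\para{\bf The line bundle.}
Let $M_0\subset\cO_{\PP^1}^n$ be a solution. The bundle $Q_0=M_0^\perp/M_0$ carries induced complete isotropic
flags at the $p_k$, with graded lines $\gr_j^k$ for $j\in\tilde I^k$. Let $\tilde\cN$ be the component of the
stack of flagged $\epsilon$-bundles on $\PP^1$ which contains it. The weights define a surjection
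$\tilde\cN\to\cN$, which is an isomorphism when no block is active.

By the proof of Lemma~\ref{lem:c}, the direct image of $M^*\otimes Q$ is a subsheaf of $M_0^*\otimes Q_0$. For
fixed $M$, the quotient at $p_k$ has one graded piece $\gr_j^k$ for each $(i,j)\in I^k\times\tilde I^k$ with
$i<j$. Since $M_0^*$ is a sum of line bundles of total degree $d$, we obtain on $\tilde\cN$
\begin{equation}\label{eq:B}
\cB\simeq(\Det Q_0)^{r}\otimes(\det Q_{0,\infty})^{-d}\otimes
\bigotimes_k\bigotimes_{j\in\tilde I^k}(\gr_j^k)^{\#\{i\in I^k\,:\,i<j\}}.
\end{equation}
Note that $\gr^k_{\bar j}$ is dual to $\gr^k_j$. So the positions $j_t$ and $\overline{j_t}$ together contribute
$(\gr_{j_t}^k)^{-|\lambda_t(I^k)|}$.

\begin{lemma}\label{lem:zero}
Assume that $d=0$ and $\gw{\bI_2}_0\ne0$. Then no outer block is active. If $\cN^0\subset\cN$ is the open
substack where $Q_0$ is trivial, then $H^0(\cN,\cB)=H^0(\cN^0,\cB)$.
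\end{lemma}

\begin{proof}
Let $(\alpha,\beta)\in\Xi$. We have $1\in I_2^k$ for $k\in\beta$, so the outer swaps on $\beta$ lead to the even
degree $-\#\beta$. Hence $\beta=\emptyset$. In particular the $\theta_j$ with $j\in\tilde I^k$ lie in
$(-\frac12,\frac12)$, and $Q_0$ is recovered from $Q$ by the conditions $\nu_k>-\frac12$.

Repeat the proof of Theorem~\ref{th:proj} with $t\in H^0(\cN^0,\cB)$ and $Q\in\cN^0$, using only $(G/B)^s$ and its
open subsets as charts. This chart contains $W\oplus Q$. Indeed, after lifting $Q$ to $\tilde\cN$, this sum is a
flagged trivial bundle which is a deformation of the flagged bundle $M_0\oplus M_0^*\oplus Q_0$.

An admissible subbundle now has $d'=0$, so it is a constant subspace of $\CC^n$, and $Q_M\in\cN^0$. In
Lemma~\ref{lem:ext}, this subspace extends over $R$. The bundle $\bar Q_0$ then agrees with a constant bundle in
codimension one, so it is trivial. Thus $t$ is only evaluated on $\cN^0$, and \eqref{eq:proj} holds. As $c'\ne0$,
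it expresses $t$ through the sections $\Theta(M_i,\cdot)$, which are defined on $\cN$.
\end{proof}

\section{About the quantum cohomology of symplectic Grassmannians}\label{sec:Sp}

\para
Here $\epsilon=-1$.

\begin{theo}\label{th:Sp}
Let $d\ge0$ and let $(\bI,d)$ satisfy \eqref{eq:levi}. Then
$$\gw{\bI}_d^\circledast=\gw{\bI_2}_d\cdot\Ver_r\big(\lambda(I^1),\dots,\lambda(I^s)\big).$$
If $d=0$, the last factor may be replaced by
$\dim\big(V_{\lambda(I^1)}\otimes\dots\otimes V_{\lambda(I^s)}\big)^{\Sp_m}$.
\end{theo}

\begin{proof}
Theorem~\ref{th:proj} and Lemmas~\ref{lem:c} and~\ref{lem:cprime} give $\gw{\bI}_d=\gw{\bI_2}_d\,h^0(\cN,\cB)$.
The stack $\cN$ is that of $\Sp_m$-bundles with Borel reductions, and \eqref{eq:B} is the line bundle of
\eqref{eq:ver}. For $d=0$, either $\gw{\bI_2}_0=0$ and both sides vanish, or we apply Lemma~\ref{lem:zero} and the
Borel--Weil theorem.
\end{proof}

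\para{\bf Examples.}
Take $r=3$, $n=10$ and $I^1=I^2=I^3=\{3,7,10\}$. This is the example of \cite{R12}: the coefficient is $2$, and so
are the intersection numbers of $\bI_2$ and $\bI_0$. Here $\lambda(I^k)=(2,0)$ is the highest root of $\Sp_4$. The
tensor cube of the adjoint module has a line of invariants, so the theorem reads $2=2\cdot1$.

In positive degree the level matters. Take $r=2$, $n=6$, $d=1$ and $I^1=I^2=I^3=\{2,4\}$. Then $\gw{\bI_2}_1=1$, and
$V_{\lambda(I^k)}$ is the adjoint module of $\SL_2$. Its tensor cube has an invariant, but the Verlinde number at
level $2$ is zero. Accordingly there is no solution: the planes of a pencil would share a line contained in three
general subspaces of dimension $4$ of $\CC^6$.

\section{About the quantum cohomology of orthogonal Grassmannians}\label{sec:SO}

\para\label{par:inv}
Here $\epsilon=1$, and $n$ has either parity. Put $\lambda^k=\lambda(I^k)$. If $d$ is odd, modify $\lambda^1$ as
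follows: replace its first entry $\lambda_1$ by $2r-\lambda_1$ and, if $m$ is even, change the sign of its last entry.

At each $p_k$ there are two natural involutions on flagged orthogonal bundles of rank $m$. Let $f_1,\dots,f_m$ be a
local hyperbolic basis adapted to the flag, and let $\zeta$ be a local coordinate. The {\it central involution},
defined for even $m$, exchanges $f_l$ and $f_{l+1}$. The {\it outer involution} replaces the bundle and its flag by
those with basis $(\zeta f_m,f_2,\dots,f_{m-1},\zeta^{-1}f_1)$. Consider the products of the involutions attached to
the active blocks. Let $\Pi$ be the group of those products which preserve $\tilde\cN$.

\begin{theo}\label{th:SO}
Let $d\ge0$ and let $(\bI,d)$ satisfy \eqref{eq:levi}. Then
$$\gw{\bI}_d^\circledast=\gamma(\bI)\cdot\gw{\bI_2}_d\cdot N,$$
where $N=h^0(\cN,\cB)$ is the dimension of the $\Pi$-invariant part of the space of conformal blocks in \eqref{eq:ver}.
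In particular, $N=\Ver_r(\lambda^1,\dots,\lambda^s)$ if $\gamma(\bI)=1$.

If $d=0$, the formula holds with the following values.
\begin{enumerate}
\item $\gamma=2$ if every $I^k$ has a central block, and $\gamma=1$ otherwise.
\item If $\gamma=1$ or $m$ is odd, $N=\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s})^{\SO_m}$.
\item If $\gamma=2$ and $m$ is even, $N$ is the multiplicity of $\det^{\,r+\sum_k\delta(I^k)}$ in
$V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s}$. Here $V_\lambda$ is the ${\rm O}_m$-module of traceless tensors of
shape $\lambda$.
\end{enumerate}
\end{theo}

\begin{proof}
The formula follows from Theorem~\ref{th:proj} and Lemmas~\ref{lem:c} and~\ref{lem:cprime}. We identify $N$. The
automorphism $-1$ of $Q$ acts trivially on $\cB$, because $\chi(M^*\otimes Q)=0$. This gives $N=1$ if $m=1$, so assume
$m\ge3$.

For odd $m$, we have ${\rm O}_m=\SO_m\times\{\pm1\}$, so we may compute on $\SO_m$-bundles. For even $m$, the flag at
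$p_1$ orients $Q_0$, so $\tilde\cN$ is a stack of $\SO_m$-bundles. In that case, the maximal isotropic subspace induced by
$F^k$ has a preimage in $M_0^\perp$ which meets $F^k_{n/2}$ in codimension $r-\delta(I^k)$. For a suitable orientation,
the induced flag therefore lies in the family $(-1)^{\delta(I^k)}$. Changing the family inverts the $l$th graded line.
Hence, for both parities of $m$, \eqref{eq:B} becomes $\cL^r\otimes\bigotimes_k\cL_{\lambda(I^k)}$.

The bundle $M_0\oplus M_0^*\oplus Q_0$ deforms to the trivial one, so $w_2(Q_0)\equiv d$ modulo $2$. If $d$ is odd, apply
the outer involution at $p_1$. The new bundle $Q'_0$ has $w_2=0$. If $E$ is the first line of its flag at $p_1$, then the
old first line is $E^{-1}$, and $\Det Q_0\simeq\Det Q_0'\otimes E^{-2}$. For even $m$ the family of the flag also changes.
This gives the stated modification of $\lambda^1$.

Since $H^1(\PP^1,\ZZ/2)=0$, the stack of $\Spin_m$-bundles is a gerbe over that of $\SO_m$-bundles with $w_2=0$. So
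$H^0(\tilde\cN,\cB)$ is the space of conformal blocks in \eqref{eq:ver}.

The flagged bundles above a given $Q\in\cN$ form a product of varieties of complete isotropic flags, one for each active
block. The orthogonal space attached to a block has dimension equal to its number of letters $0$. If this number is odd,
the flag variety is connected. If it is even, there are two components, exchanged by the involution of
Paragraph~\ref{par:inv}. So $\Pi$ permutes the components of each fibre of $\tilde\cN\to\cN$ simply transitively. Therefore
$H^0(\cN,\cB)=H^0(\tilde\cN,\cB)^\Pi$.

Let $d=0$. We may assume $\gw{\bI_2}_0\ne0$, since otherwise both sides vanish. Lemma~\ref{lem:zero} gives the value of
$\gamma$ and lets us compute $N$ on $\cN^0$. If $\gamma=1$ or $m$ is odd, $\Pi$ is trivial and the Borel--Weil theorem applies.
Otherwise $\cN^0$ is the quotient by ${\rm O}_m$ of a product of connected partial flag varieties. In \eqref{eq:B}, the factor
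$(\Det Q_0)^r$ then contributes $\det^{-r}$, and the $k$th central block contributes $\det^{\delta(I^k)}$. The other factors
have $\bigotimes_kV_{\lambda^k}$ as their space of sections.
\end{proof}

\para{\bf Examples.}\label{par:exSO}
Take $r=3$, $n=7$ and $I^1=I^2=I^3=\{2,5,7\}$. The Grassmannian is a quadric of dimension $6$, and $I^k$ is the square of the
hyperplane class. So the coefficient is $2$. Here $\gw{\bI_2}_0=N=1$ and $\gamma=2$.

Take $r=2$, $n=10$ and $\bI=(\{6,7\},\{4,5\},\{9,10\})$. By Poincar\'e duality, $\bI_0$ and $\bI_2$ have intersection number
one, whether $\bI_2$ is read in $\Gr(2,4)$ or in the spinor variety. The weights are $(2,2,2)$, $(2,2,2)$ and $0$. The
$\SO_6$-module $V_{(2,2,2)}$ is not self-dual, so $\gw{\bI}_0^\circledast=0$. Thus Theorem~\ref{th:Ress} does not carry over
verbatim to type D.

\section{The minimal inequalities}\label{sec:ineq}

\para
Let $U$ be a compact symplectic or spin group. Write a point of the chamber or of the alcove as $(\mu_1,\dots,\mu_n)$, with
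$\mu_{\bar i}=-\mu_i$. The cominuscule quotients of $U_\CC$ are quadrics, Lagrangian Grassmannians and spinor varieties, and
their quantum product is not deformed \cite{BK16}. For the other maximal parabolic subgroups, Theorems~\ref{th:facets},
\ref{th:Sp} and~\ref{th:SO} give the following list. We put $\lambda^k=\lambda(I^k)$ in the symplectic case.

\begin{coro}\label{cor:facets}
The regular facets of the multiplicative polytope attached to non-cominuscule parabolic subgroups are given by the inequalities
$$\sum_{k=1}^s\sum_{i\in I^k}\mu_i^k\le d,$$
where $(\bI,d)$ satisfies \eqref{eq:levi} and
$$\gamma(\bI)=\gw{\bI_2}_d=\Ver_r(\lambda^1,\dots,\lambda^s)=1.$$
For the eigencone one takes $d=0$, and the Verlinde number may be replaced by
$\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s})^H$.
\end{coro}

\para
Finally, we compare with Theorem~\ref{th:Ress}. The product formula refuted in \cite{R12} survives as an inequality.

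\begin{coro}
Let $(\bI,0)$ satisfy \eqref{eq:levi}, in type B, C or D. Let $c_0$ be the intersection number of $\bI_0$ in $\Gr(r,r+m)$. Then
$$\gw{\bI}_0^\circledast\le\gamma(\bI)\,\gw{\bI_2}_0\,c_0.$$
A nonzero coefficient $\gw{\bI}_0^\circledast$ equals one if and only if the right side equals one.
\end{coro}

\begin{proof}
We may assume $c'\ne0$. Let $\cM^0\subset\cM$ be the open substack where $M_0$ is trivial. The computation of \eqref{eq:B} with
$Q$ fixed, and the Borel--Weil theorem, show that $h^0(\cM^0,\cA)$ is the Littlewood--Richardson coefficient $c_0$. By
\eqref{eq:proj}, the sections $\Theta(M_i,\cdot)$ span $H^0(\cN,\cB)$. So the tensor
$\Theta\in H^0(\cM^0,\cA)\otimes H^0(\cN,\cB)$ has rank $N$, and $N\le c_0$.

It remains to show that $c=1$ implies $c_0=1$. Let $h\in H^0(\cM^0,\cA)$ and $t\ne0$, and use the chart $(G/B)^s$. As in
Lemma~\ref{lem:zero}, $M$ lies in $\cM^0$ in codimension one on $Y$, so $h(M)$ is regular. By Paragraph~\ref{par:trace}, the
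trace of $g(h(M))$ is constant. This trace is $h(M_1)t(Q_1)/\Theta(M_1,Q_1)$. The flags induced on $M_1$ are general, so any two
sections $h$ are proportional.
\end{proof}

\end{document}
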